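\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\tX}{\tilde{X}}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title{Infinitely Many Surfaces with Prescribed Mean Curvature\\ Inside a Strictly Stable Boundary: A Short Proof}
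\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gaspar and Marx-Kuo proved that a compact manifold of dimension between $3$ and $7$ with strictly stable minimal boundary contains infinitely many closed hypersurfaces with prescribed mean curvature $h$, for a large class of functions $h$. We give a short proof with the same area, index and regularity conclusions, and we double the admissible $L^1$ norm of $h$. The main step is an elementary a priori estimate which keeps the min-max hypersurfaces at a definite distance from the boundary. It allows each solution to be constructed in one smooth compact manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

The $p$-widths $\omega_p$ of a compact Riemannian manifold $(M^{n+1},g)$ are the min-max values of area over $p$-parameter families of mod $2$ cycles. They grow like $p^{1/(n+1)}$ \cite{LMN}, and they underlie the solution of Yau's conjecture on minimal hypersurfaces by Marques--Neves \cite{MN} and Song \cite{Song}.

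It is natural to ask whether there are also infinitely many closed hypersurfaces with prescribed mean curvature (PMCs). For a function $h$, these are the critical points of
\[
\cA^h(\Omega)=P(\Omega)-\int_\Omega h ,
\]
where $P$ denotes perimeter. The min-max theory of $\cA^h$ is due to Zhou--Zhu \cite{ZZ}, Zhou \cite{Zhou} and, on manifolds with boundary, Sun--Wang--Zhou \cite{SWZ}. Unlike area, $\cA^h$ changes when $\Omega$ is replaced by its complement, so the widths do not directly give critical values. For constant $h$, Dey \cite{Dey} showed that a gap $\omega_{p+1}-\omega_p>\|h\|_{L^1}$ nevertheless produces a mountain pass.

Song \cite{Song} had found that on a manifold with cylindrical ends all these gaps are bounded below. Gaspar and Marx-Kuo \cite{GM} combined the two observations to obtain infinitely many PMCs when $\p M$ is a strictly stable minimal hypersurface. The difficulty is to return from the manifold with ends to $M$ without losing area in the ends or on $\p M$. Their proof, the only one we know of, follows the PMCs through a degenerating sequence of metrics and then through a second approximation of $h$. We show that neither limit is needed.

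\subsection{Main Results}

Let $(M^{n+1},g)$ be compact, $3\le n+1\le 7$, with nonempty minimal boundary $\Sigma$. We write $A$ for area and $\Sigma_1$ for a component of $\Sigma$ of largest area.

Call a set \emph{thin} if it lies in a countable union of embedded $(n-1)$-dimensional submanifolds. Following \cite{ZZ,GM}, a smooth function $h$ is \emph{good} on an open set $U$ if one of the following holds:
\begin{enumerate}
\item[(a)] $h$ is Morse on $U$, and $\{h=0\}\cap U$ is a smooth hypersurface whose mean curvature vanishes to at most finite order;
\item[(b)] $\{h=0\}\cap U$ is thin.
\end{enumerate}

An \emph{$h$-hypersurface} is an immersed hypersurface $Y$ with a unit normal $\nu$ such that $H_Y:=\Div_Y\nu=h$. It is \emph{almost embedded} if near each point of the ambient manifold its sheets are ordered graphs. Its \emph{regular set} $\cR(Y)$ consists of the points with exactly one preimage, and the remaining points form the \emph{touching set}. We say that $Y$ has \emph{multiplicity one} if every component of its domain passes through $\cR(Y)$, and \emph{optimal regularity} if its touching set is thin. Finally, $\Index(\cR(Y))$ is the index of the second variation of $\cA^h$ on functions compactly supported in $\cR(Y)$.

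\begin{assumption}\label{A1}
The function $h\in C^\infty(M)$ satisfies
\begin{enumerate}
\item $\|h\|_{L^1(M)}<A(\Sigma_1)$;
\item $h=\p_\nu h=0$ on $\Sigma$;
\item $h$ is good on $M\setminus\Sigma$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{main}
Suppose that $\Sigma$ is strictly stable and that $h$ satisfies Assumption \ref{A1}. For every $p\ge1$ there is a closed, almost embedded, multiplicity one $h$-hypersurface $Y_p\subset M\setminus\Sigma$ with optimal regularity, such that $\Index(\cR(Y_p))\le p+1$ and
\begin{equation}\label{area}
(p+1)A(\Sigma_1)-2\|h\|_{L^1(M)}\ \le\ A(Y_p)\ \le\ pA(\Sigma_1)+Cp^{1/(n+1)},
\end{equation}
where $C=C(M,g)$. In particular, infinitely many of the $Y_p$ are distinct.
\end{theorem}

This contains the main theorem of \cite{GM}, where it is further assumed that $\|h\|_{L^1}<A(\Sigma_1)/2$ and $\int_Mh>0$. The upper area bound there has additional bounded nonnegative terms, which we have absorbed into $C$.

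A second theorem in \cite{GM} concerns functions vanishing near $\Sigma$, and we prove both at once. A \emph{contracting collar} is a neighborhood $\Sigma\times[0,\hat t\,]$ of $\Sigma=\{t=0\}$ in which the leaves $\Sigma\times\{t\}$, $t>0$, have mean curvature $H_t>0$ with respect to the normal $\nabla t/|\nabla t|$. We always extend $t$ to a Morse function on $M$ with $t>\hat t$ off the collar.

\begin{assumption}\label{A2}
For some $t_0\in(0,\hat t\,]$, the function $h\in C^\infty(M)$ satisfies
\begin{enumerate}
\item $\|h\|_{L^1(M)}<A(\Sigma_1)$;
\item $|h|<H_t$ on $\{0<t\le t_0\}$;
\item $h$ is good on an open set $U\supset\{t>t_0\}$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{general}
Suppose that $\Sigma$ has a contracting collar and that $h$ satisfies Assumption \ref{A2}. For every $p\ge1$ there is a closed, almost embedded, multiplicity one $h$-hypersurface $Y_p\subset M\setminus\Sigma$ of density at most $2$, whose touching set meets $U$ in a thin set. It satisfies $\Index(\cR(Y_p))\le p+1$ and \eqref{area}, with $C$ depending only on $(M,g)$ and the collar. Infinitely many of the $Y_p$ are distinct.
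\end{theorem}

\begin{corollary}\label{closed}
Let $\Sigma$ be a closed embedded minimal hypersurface in a closed manifold $M'$ of dimension between $3$ and $7$, and let $M$ be the metric completion of $M'\setminus\Sigma$. Suppose that $\p M$ is strictly stable, as is the case if $\Sigma$ is two-sided and strictly stable. If the lift of $h\in C^\infty(M')$ to $M$ satisfies Assumption \ref{A1} or \ref{A2}, then the conclusions of the corresponding theorem hold in $M'\setminus\Sigma$.
\end{corollary}

\subsection{Main Ideas}

The strategy of applying Dey's mountain pass on Song's stretched manifolds is that of \cite{GM}. For fixed $p$ we carry it out as follows.
\begin{itemize}
\item We replace the strip $\{0\le t\le\eps\}$ by a nearly cylindrical neck of length $L$ with strictly mean convex leaves. This is Song's construction, written in fixed coordinates.

\item We apply min-max to the cone over a nearly optimal $p$-sweepout, which is one half of Dey's suspension. Cutting along the level sets of a generic function makes the cone admissible without further interpolation.

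\item We show that the resulting hypersurfaces lie in $\{t>\delta\}$, with $\delta$ \emph{independent of $\eps$} (Proposition \ref{confine}). Roughly, let $b_k$ be the largest area that such a hypersurface has in a dyadic layer below height $2^{-k}$. The first variation formula and the Sobolev inequality give $b_{k+1}\le Cb_k^{n/(n-1)}$. If the hypersurface reached $\Sigma$, monotonicity would give $b_k\ge c2^{-kn}$. These bounds are incompatible with finite area.

\item We fix one $\eps<\delta/2$. The hypersurfaces then never enter the region where $g$ and $h$ were modified. The only limit left is the usual removal of a generic perturbation of $h$, in a fixed smooth metric.
\end{itemize}

The third step is the main simplification. It replaces the diameter estimates of Chambers and Marx-Kuo, the varifold limit in a Lipschitz metric, the monotonicity formula for $C^1$-bounded metrics, the Solomon--White maximum principle and the no-pinching argument, all of which enter \cite{GM}. It also removes the second approximation of $h$, and with it the use of the Bellettini--Wickramasekera compactness theory. The general theorems we quote are stated in \S\ref{background} and \S\ref{appendix}, and no result of \cite{GM} is used.

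The closest earlier estimate is in the appendix of \cite{GM}. There, compactness is used to bound the distance to $\Sigma$ in terms of area and index, for PMCs already known to lie in $M\setminus\Sigma$. Our estimate applies on the stretched manifolds and involves no index bound. Its proof follows De Giorgi's classical scheme of playing an energy inequality against a Sobolev inequality; see \cite{Santilli} for a recent use of such an iteration on varifolds. For other work on localizing min-max hypersurfaces, see \cite{Stryker}.

\subsection{Paper Organization}

In \S\ref{background} we recall the min-max theory and attach the cylindrical end. Theorem \ref{general} is proved in \S\ref{proof}. In \S\ref{consequences} we deduce Theorem \ref{main} and Corollary \ref{closed}. The appendix checks that the standard compactness theorem for PMCs holds for any smooth limit function.

\section{Background}\label{background}

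\subsection{Min-max theory}

Let $N^{n+1}$ be a compact connected Riemannian manifold with boundary, and let $\CC(N)$ be the space of sets of finite perimeter with the $L^1$ topology. The perimeter $P(\Omega)$, its measure $\|\p\Omega\|$ and the reduced boundary $\p^*\Omega$ are taken in the interior of $N$. The perimeter is lower semicontinuous, and
\begin{equation}\label{submodular}
\|\p(\Omega\cap\Omega')\|+\|\p(\Omega\cup\Omega')\|\le\|\p\Omega\|+\|\p\Omega'\|,
\end{equation}
with equality if $\cH^n(\p^*\Omega\cap\p^*\Omega')=0$ \cite[Theorem 16.3]{Maggi}.

Convergence in the $\bF$-metric means $L^1$ convergence together with varifold convergence of the boundaries. By Reshetnyak's continuity theorem \cite[Chapter 20]{Maggi}, a continuous map $\Phi$ into $\CC(N)$ is $\bF$-continuous exactly when $P\circ\Phi$ is continuous. This holds in particular if $\Phi$ is \emph{mass-continuous}, that is, if $P(\Phi(x)\triangle\Phi(y))\to0$ as $y\to x$. A map has \emph{no concentration of mass} if $\sup_{x,q}\|\p\Phi(x)\|(B_r(q))\to0$ as $r\to0$. An $\bF$-continuous map on a compact space has this property, because perimeter measures have no atoms.

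By the relative isoperimetric inequality, the space $\mathcal Z(N)$ of relative mod $2$ boundaries with the flat topology is the quotient of $\CC(N)$ by $\Omega\mapsto N\setminus\Omega$. Hence a continuous map from a finite complex $X$ to $\mathcal Z(N)$ amounts to a double cover $\tX\to X$ together with a continuous map $\Phi:\tX\to\CC(N)$ that sends the two points of each fiber to complementary sets. It is a \emph{$p$-sweepout} if $w^p\ne0$, where $w\in H^1(X;\Z_2)$ is the class of the cover. The $p$-width is
\[
\omega_p(N)=\inf\{\sup P\circ\Phi:\ \Phi\text{ is a $p$-sweepout with no concentration of mass}\}.
\]
The infimum is unchanged if only mass-continuous sweepouts are allowed \cite[Corollary 2.13]{LMN}. By its definition, $\omega_p$ is continuous under uniform convergence of metrics. We do not distinguish between simplicial and cubical complexes, since each kind is homeomorphic to the other, compatibly with subcomplexes \cite[Chapter 4]{BP}.

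The widths of a noncompact manifold are the limits of the widths along an exhaustion by compact smooth domains.

\begin{theorem}[{\cite[Theorem 9]{Song}}]\label{weyl}
Let $\hat M^{n+1}$ be a connected manifold with a Lipschitz metric which, outside a compact set, is a Riemannian product $\Sigma\times[0,\infty)$ with $\Sigma$ closed. Let $\Sigma_1$ be a component of $\Sigma$ of largest area. There is a constant $\hat C$ such that for all $p\ge1$,
\[
\omega_{p+1}(\hat M)-\omega_p(\hat M)\ge A(\Sigma_1),\qquad
pA(\Sigma_1)\le\omega_p(\hat M)\le pA(\Sigma_1)+\hat Cp^{1/(n+1)}.
\]
\end{theorem}

\subsection{Applications of Min-Max to PMCs}

Let $K$ be a finite complex, $Z\subset K$ a subcomplex and $\Phi_0:K\to\CC(N)$ an $\bF$-continuous map. Let $\Pi$ be the set of sequences of $\bF$-continuous maps $\Phi_i:K\to\CC(N)$ joined to $\Phi_0$ by homotopies whose restrictions to $Z$ converge to $\Phi_0|_Z$, uniformly in the $\bF$-metric. For $f\in C^\infty(N)$ put
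\[
\bL^f=\inf_{\{\Phi_i\}\in\Pi}\ \limsup_{i\to\infty}\ \max_K\cA^f\circ\Phi_i .
\]

\begin{theorem}[{\cite[Lemma 2.3, Proposition 2.4, Theorem 3.11]{SWZ}}]\label{minmax}
Let $3\le n+1\le7$. There is a dense set $\cS(N)=-\cS(N)\subset C^\infty(N)$ with the following property. If $f\in\cS(N)$, $\int_Nf\ge0$ and
\[
\bL^f>\max\{0,\ \max_Z\cA^f\circ\Phi_0\},
\]
then there is $\Omega\in\CC(N)$ with $\cA^f(\Omega)=\bL^f$ whose boundary, with its outer normal, is a compact almost embedded $f$-hypersurface $Y$ with possibly empty free boundary in $\p N$. It has optimal regularity, area $P(\Omega)$, and weak index at most $\dim K$.
\end{theorem}

We use the weak index only for closed $Y$ in the interior of $N$. For these, weak index at most $k$ means that the second variation of $\cA^f$ is not negative definite on any $(k+1)$-dimensional space of ambient vector fields. Orientability is a standing convention in \cite{SWZ}, but it plays no role for sets of finite perimeter, and as in the theorems of \cite{GM} we do not impose it.

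\begin{theorem}[{cf.\ \cite[Theorem 2.6]{Zhou}}]\label{compact}
Let $3\le n+1\le 7$, and let $f_i\in\cS(N)$ converge smoothly to $f\in C^\infty(N)$. Let $Y_i=\p\Omega_i$ be closed $f_i$-hypersurfaces as in Theorem \ref{minmax}, lying in a fixed compact subset of the interior of $N$, with bounded area and weak index at most $k$. Then a subsequence converges as varifolds to a closed $f$-hypersurface $Y$ with $\Index(\cR(Y))\le k$. Near each of its points, $Y$ consists of graphs $v_1\le\dots\le v_m$, not necessarily distinct, whose normals point alternately up and down.
\end{theorem}

Zhou states this for $f$ generic or zero. His argument works for every smooth $f$, and we recall it in \S\ref{appendix}.

\subsection{Gluing a cylindrical end}

Let $M$ have a contracting collar. We may assume that $M$ is connected, since keeping only the component containing $\Sigma_1$ does not increase $\|h\|_{L^1}$. Identifying the leaves along the gradient lines of $t$, we write the metric on the collar as
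\[
g=\phi^2dt^2+\gamma_t ,
\]
where $\phi>0$ is a function and $\gamma_t$ is a metric on $\Sigma$. Set
\[
\hat M=M\cup\big(\Sigma\times(-\infty,0]\big),\qquad N_L=\{t\ge-L\}\subset\hat M,
\]
and extend $\phi$ to a smooth positive function with $\phi=1$ for $t\le-1$.

Fix a smooth $\tau:\R\to(0,\infty)$ with $0<\tau'\le1$, $\tau(s)=e^s$ for $s\le-1$, and $\tau(s)=s$ for $s\ge1$. Put $\tau_\eps(t)=\eps\tau(t/\eps)$ for small $\eps>0$, and $\tau_0(t)=t_+=\max\{t,0\}$. Define
\[
g_\eps=\phi^2dt^2+\gamma_{\tau_\eps(t)}\ \text{ on }\{t\le\hat t\,\},\qquad g_\eps=g\ \text{ elsewhere}.
\]
For $\eps>0$ the metric $g_\eps$ is smooth and equals $g$ on $\{t\ge\eps\}$. As $\eps\to0$ it converges uniformly to $g_0$. The convergence is smooth on $\{t\le-1\}$, where $g_0=dt^2+\gamma_0$. In particular, Theorem \ref{weyl} applies to $(\hat M,g_0)$.

The leaves have $g_\eps$-mean curvature $H^\eps_t=\frac{\tau_\eps'}{2\phi}(\tr_\gamma\dot\gamma)|_{\tau_\eps(t)}$. Since $\tr_\gamma\dot\gamma=2\phi H_t$ vanishes at $t=0$ and is positive for $t>0$,
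\begin{equation}\label{leaves}
0<H^\eps_t\le C(t_++\eps)\qquad\text{for }\eps>0,\ t\le\hat t,
\end{equation}
with $C$ independent of $\eps$. Finally, each level set of $t$ in $(\hat M,g_\eps)$ is isometric to a level set of $t$ in $(M,g)$. Their areas are therefore less than a constant $W$ independent of $\eps$.

\section{Proof of Theorem \ref{general}}\label{proof}

\subsection{Construction of the approximate PMCs}

In this subsection $N=(N_L,g_\eps)$ with $L,\eps>0$ fixed, and $\omega_p=\omega_p(N)$.

\begin{lemma}\label{cut}
Let $\Phi:\tX\to\CC(N)$ be a mass-continuous map on a finite complex. There is an $\bF$-continuous path $\{E_s\}_{s\in[0,1]}$ from $N$ to $\emptyset$ such that, for all $x$ and $s$, we have $P(E_s)<W$ and
\begin{equation}\label{split}
P(\Phi(x)\cap E_s)+P(\Phi(x)\cup E_s)=P(\Phi(x))+P(E_s).
\end{equation}
\end{lemma}

\begin{proof}
Let $\{x_j\}$ be dense in $\tX$, and consider the finite measure
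\[
\mu=\cH^n|_{\p N}+\sum_j2^{-j}\|\p\Phi(x_j)\| .
\]
It has no atoms, and by mass-continuity every $\|\p\Phi(x)\|$ vanishes on $\mu$-null sets. Embed $N_{L+1}$ in some $\R^d$, and put $u_a(y)=t(y)+\langle a,y\rangle$ for $a\in\R^d$. If $y\ne z$, the set of $a$ with $u_a(y)=u_a(z)$ is a hyperplane. By Fubini's theorem, for almost every $a$ the set $\{(y,z):u_a(y)=u_a(z)\}$ is $(\mu\times\mu)$-null. For such $a$, every level set of $u_a$ is $\mu$-null.

For small $a$ the function $u_a$ is Morse. In the interior of $N_{L+1}$, the area measure of $\{u_a=\sigma\}$ is weakly continuous in $(a,\sigma)$. This is clear away from the critical points, and by the Morse lemma the area within distance $r$ of them is uniformly $O(r^n)$. We can therefore fix $a$ so that all level sets of $u_a$ in $N$ are $\mu$-null and have area less than $W$.

Let $E_s=N\cap\{u_a>\sigma(s)\}$, where $\sigma(s)$ increases linearly from below $\min u_a$ to above $\max u_a$. The level sets meet $\p N$ in sets of zero area, so $P(E_s)$ is continuous. They also meet each $\p^*\Phi(x)$ in a set of zero area, so \eqref{split} is the equality case of \eqref{submodular}.
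\end{proof}

The next statement is our version of Dey's mountain pass \cite[Theorem 1.1]{Dey}.

\begin{proposition}\label{pass}
Let $p\ge1$, and let $f\in\cS(N)$ satisfy $\|f\|_{L^1}<\omega_{p+1}-\omega_p$. There is an $f$-hypersurface $Y=\p\Omega$ as in Theorem \ref{minmax}, of weak index at most $p+1$, with
\[
\omega_{p+1}-\|f\|_{L^1}\le A(Y)\le\omega_p+W+1+\|f\|_{L^1}.
\]
\end{proposition}

\begin{proof}
Replacing $f$ by $-f$ and $\Omega$ by its complement if necessary, we assume that $\int f\ge0$. Fix $\eta\in(0,1)$ with $\omega_p+\eta+\|f\|_{L^1}<\omega_{p+1}$, and a mass-continuous $p$-sweepout $\Phi:\tX\to\CC(N)$ with $\max P\circ\Phi<\omega_p+\eta$. Restriction to the $p$-skeleton is injective on $H^p$, so we may assume that $X$ is connected and $p$-dimensional.

Let $K=(\tX\times[0,1])/(\tX\times\{1\})$ be the cone with base $Z=\tX$, and define
\[
\Phi_0(x,s)=\Phi(x)\cap E_s .
\]
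The two terms on the left of \eqref{split} are lower semicontinuous in $(x,s)$ and have a continuous sum, so each is continuous. Thus $\Phi_0$ is $\bF$-continuous, and $P\circ\Phi_0<\omega_p+\eta+W$. We claim that for every $\{\Phi_i\}\in\Pi$,
\begin{equation}\label{claim}
\max_KP\circ\Phi_i\ge\omega_{p+1}\qquad\text{for all large }i.
\end{equation}

First let $\Psi:K\to\CC(N)$ be continuous, with no concentration of mass, and equal to $\Phi$ on $\tX$. It descends to a map $X^+\to\mathcal Z(N)$, where $X^+$ is obtained from $K$ by collapsing the base $\tX$ onto $X$. The space $X^+$ is the Thom space of the line bundle associated with $\tX\to X$, so $H^1(X^+;\Z_2)=\Z_2$. The class $w_+$ of the induced double cover of $X^+$ restricts to $w\ne0$ on $X$, and is therefore the Thom class. Consequently $w_+^{p+1}$ is the image of $w^p\neq0$ under the Thom isomorphism. So $\Psi$ defines a $(p+1)$-sweepout, and $\sup P\circ\Psi\ge\omega_{p+1}$.

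The maps $\Phi_i$ agree with $\Phi$ on $\tX$ only asymptotically, which we correct by hand. For $x\in\tX$ write $\Omega=\Phi(x)$ and $\Omega'=\Phi_i(x)$. The paths
\[
s\mapsto\Omega\cap(\Omega'\cup E_s),\qquad s\mapsto\Omega'\cap(\Omega\cup E_s)
\]
join $\Omega$ and $\Omega'$ to $\Omega\cap\Omega'$. Together they form a homotopy from $\Phi$ to $\Phi_i|_{\tX}$, which has no concentration of mass by \eqref{submodular}. Two applications of \eqref{submodular} give
\[
P(\Omega\cap(\Omega'\cup E_s))\le P(\Omega)+P(\Omega')+P(E_s)-P(\Omega'\cap E_s)-P(\Omega\cup\Omega'\cup E_s).
\]
Let $i\to\infty$ and $(x,s)\to(\bar x,\bar s)$. Then $\Omega$ and $\Omega'$ both converge to $\Phi(\bar x)$ in the $\bF$-metric. By lower semicontinuity and \eqref{split}, the upper limit of the right side is at most $P(\Phi(\bar x))$. The second path is treated symmetrically. By compactness, for large $i$ the whole homotopy has perimeter less than $\omega_p+\eta<\omega_{p+1}$. Attaching it to $\Phi_i$ along the base of the cone gives a map $\Psi$ as above, and \eqref{claim} follows.

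Let $I_\pm\ge0$ be the integrals of the positive and negative parts of $f$. Then $P-I_+\le\cA^f\le P+I_-$ and $I_++I_-=\|f\|_{L^1}$. By \eqref{claim},
\[
\bL^f\ge\omega_{p+1}-I_+>\omega_p+\eta+I_-\ge\max\{0,\ \max_Z\cA^f\circ\Phi_0\},
\]
while the constant sequence $\Phi_0$ gives $\bL^f\le\omega_p+\eta+W+I_-$. Theorem \ref{minmax} now applies with $\dim K=p+1$, and the area bounds follow from $A(Y)=\bL^f+\int_\Omega f$.
\end{proof}

\subsection{Confinement to the core}

Fix $t_0\in(0,\hat t\,]$. Call a compact immersed hypersurface $Y$ in $(N_L,g_\eps)$ \emph{admissible} if $\p Y\subset\p N_L$ and
\[
|H_Y|<H^\eps_t\qquad\text{on }Y\cap\{t\le t_0\}.
\]
We begin with the usual barrier argument, as in \cite{Song,GM}.

\begin{lemma}\label{tether}
Every component of an admissible hypersurface meets $\{t>t_0\}$.
\end{lemma}

\begin{proof}
Since $\p Y\subset\{t=-L\}$, the maximum of $t$ on a component is attained at an interior point of that component. If this maximum were at most $t_0$, comparison with the leaf through the point would give $|H_Y|\ge H^\eps_t$ there.
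\end{proof}

\begin{proposition}\label{confine}
Let $\Lambda>0$. For every sufficiently large integer $L$ there is $\delta\in(0,t_0)$ such that, for all $\eps\in(0,\delta)$, every admissible hypersurface in $(N_L,g_\eps)$ of area at most $\Lambda$ lies in $\{t>\delta\}$.
\end{proposition}

\begin{proof}
The monotonicity formula \cite[\S17]{Simon} gives $c_0=c_0(\gamma_0)>0$ with the following property. In any metric smoothly close to $dt^2+\gamma_0$, if a hypersurface with $|H|\le1$ passes through the center of a ball of radius $1/2$ and has no boundary in it, then it has area at least $c_0$ in that ball. Let $L>2+\Lambda/c_0$.

If no $\delta$ exists, there are $\eps_i\to0$ and connected admissible hypersurfaces $Y_i$ in $(N_L,g_{\eps_i})$ with $A(Y_i)\le\Lambda$ and $\limsup_i\min_{Y_i}t\le0$. By Lemma \ref{tether}, $t$ takes on $Y_i$ every value between $\min_{Y_i}t$ and $t_0$. Below, $\nabla$ is the gradient on $Y_i$, and constants are independent of $i$, $k$ and $s$.

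\medskip\noindent\emph{Step 1: $Y_i$ is closed for large $i$.} Otherwise $Y_i$ has points at the heights $t=-2,\dots,-(L-1)$. The balls of radius $1/2$ around them are disjoint, and $|H_{Y_i}|\le1$ in these balls by \eqref{leaves}. This gives $A(Y_i)\ge(L-2)c_0>\Lambda$.

\medskip\noindent\emph{Step 2: an energy inequality.} We claim that for $0<s\le t_0$,
\begin{equation}\label{energy}
\int_{Y_i\cap\{t<s\}}|\nabla t|^2\le Cs\int_{Y_i\cap\{t<s\}}t_+\ +\ C\eps_i .
\end{equation}
Write $Y=Y_i$ and $\eps=\eps_i$. The divergence $\Div_Y\p_t$ is half the trace over $TY$ of
\[
\mathcal L_{\p_t}g_\eps=2\phi\dot\phi\,dt^2+\tau_\eps'\,\dot\gamma_{\tau_\eps(t)} .
\]
Each tangent space of $Y$ has an orthonormal basis consisting of $n-1$ vectors tangent to the leaf and a vector $\cos\theta\,e+\sin\theta\,\p_t/\phi$. Here $e$ is a unit vector tangent to the leaf and orthogonal to the others, and $\sin^2\theta=\phi^2|\nabla t|^2$. The traces of $dt^2$ and $\dot\gamma$ over $TY$ are thus $|\nabla t|^2$ and $\tr_\gamma\dot\gamma-\sin^2\theta\,\dot\gamma(e,e)$. Since $0<\tau_\eps'\le1$, we get
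\[
\Div_Y\p_t\le\phi H^\eps_t+C_1|\nabla t|^2 .
\]
Let $\psi(t)=e^{-\beta t}(s-t)_+$, where $\beta=C_1/\min\phi^2$. We have $\langle\nabla t,\p_t\rangle=\phi^2|\nabla t|^2$, and $\psi'=-\beta\psi-e^{-\beta t}$ for $t<s$. Hence, almost everywhere on $Y$,
\[
\Div_Y(\psi\p_t)\le\psi\phi H^\eps_t-e^{-\beta t}\phi^2|\nabla t|^2\,\mathbf 1_{\{t<s\}} .
\]
Since $Y$ is closed and admissible, the first variation formula gives $\int_Y\Div_Y(\psi\p_t)\ge-\int_Y\psi\phi H^\eps_t$. Therefore
\[
\int_{Y\cap\{t<s\}}e^{-\beta t}\phi^2|\nabla t|^2\le2\int_Y\psi\phi H^\eps_t .
\]
Now \eqref{energy} follows from \eqref{leaves}, because $t\ge -L$ and $A(Y)\le\Lambda$.

\medskip\noindent\emph{Step 3: iteration.} Put $s_k=2^{-k}t_0$ for $k\ge0$. After passing to a subsequence we can define
\[
a_k=\lim_{i\to\infty}A\big(Y_i\cap\{s_{k+1}<t\le s_k\}\big),\qquad b_k=\sup_{j\ge k}a_j .
\]
Since $\sum a_k\le\Lambda$, we have $b_k\to0$. For every $m>k$,
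\[
\limsup_i\int_{Y_i\cap\{t<s_k\}}t_+\le\sum_{j=k}^{m-1}s_ja_j+s_m\Lambda\le2s_kb_k+s_m\Lambda .
\]
Letting $m\to\infty$ and using \eqref{energy}, we obtain
\begin{equation}\label{dyadic}
\limsup_i\int_{Y_i\cap\{t<s_k\}}|\nabla t|^2\le Cs_k^2\,b_k .
\end{equation}

Embed $(M,g)$ isometrically in a Euclidean space. On $\{\eps_i<t<t_0\}$ the metric $g_{\eps_i}$ equals $g$, so this part of $Y_i$ has uniformly bounded Euclidean mean curvature. For fixed $k$ and large $i$, it contains a point at height $\frac34s_k$. The monotonicity formula in a ball of radius $cs_k$ around this point gives
\begin{equation}\label{lower}
b_k\ge a_k\ge c\,2^{-kn}.
\end{equation}

On the same part of $Y_i$, the Michael--Simon inequality \cite{MS} reads
\[
\Big(\int\zeta^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le C\int\big(|\nabla\zeta|+\zeta\big)
\]
for compactly supported $\zeta\ge0$. Take $\zeta=\zeta(t)\in[0,1]$ equal to $1$ on $[s_{k+2},s_{k+1}]$, supported in $(s_{k+3},s_k)$, and with $|\zeta'|\le C/s_k$. Using $x\le1+x^2$ and \eqref{dyadic}, we find
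\[
a_{k+1}^{\frac{n-1}n}\le C\limsup_i\int_{Y_i\cap\{s_{k+3}<t<s_k\}}\Big(1+\frac{|\nabla t|^2}{s_k^2}\Big)\le Cb_k .
\]
As $b_k$ is nonincreasing, it follows that $b_{k+1}\le Cb_k^{n/(n-1)}$. Hence $b_{k+1}/b_k\to0$, which contradicts \eqref{lower}.
\end{proof}

\subsection{Conclusion of the proof}

Fix $p\ge1$ and write $\|h\|=\|h\|_{L^1(M)}$. A good function is not identically zero, so $0<\|h\|<A(\Sigma_1)$. Set
\[
\Lambda=\omega_p(\hat M,g_0)+W+1+A(\Sigma_1).
\]
By Theorem \ref{weyl}, $\Lambda\le pA(\Sigma_1)+Cp^{1/(n+1)}$ with $C$ independent of $p$ and $h$. The same theorem shows that the widths of $(\hat M,g_0)$ satisfy the strict inequalities
\begin{equation}\label{strict}
\begin{gathered}
\omega_{p+1}-\omega_p>\|h\|,\qquad \omega_p+W+1+\|h\|<\Lambda,\\
\omega_{p+1}-\|h\|>(p+1)A(\Sigma_1)-2\|h\| .
\end{gathered}
\end{equation}
Choose $L$ so large that \eqref{strict} holds for $(N_L,g_0)$ and Proposition \ref{confine} applies, and let $\delta$ be given by that proposition. Then fix $\eps<\delta/2$ so small that \eqref{strict} holds for $N=(N_L,g_\eps)$.

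\medskip\noindent\emph{Existence, area and index.} Let $f=\chi(t)h$, where $\chi$ is a smooth cutoff with values in $[0,1]$, equal to $0$ for $t\le\eps$ and to $1$ for $t\ge2\eps$. Then $\|f\|_{L^1(N)}\le\|h\|$. By Assumption \ref{A2} and \eqref{leaves}, $|f|<H^\eps_t$ on the compact set $\{-L\le t\le t_0\}$.

Take $f_i\in\cS(N)$ converging smoothly to $f$. For large $i$, Proposition \ref{pass} and \eqref{strict} give $f_i$-hypersurfaces $Y_i$ of weak index at most $p+1$ with
\[
(p+1)A(\Sigma_1)-2\|h\|\le A(Y_i)\le\Lambda .
\]
They are admissible for large $i$, so by Proposition \ref{confine} they lie in $\{t>\delta\}$. In particular they are closed. Theorem \ref{compact} gives a limit $Y\subset\{t\ge\delta\}$, and near this set $g_\eps=g$ and $f=h$. Thus $Y$ is a closed almost embedded $h$-hypersurface in $M\setminus\Sigma$ which satisfies \eqref{area} and $\Index(\cR(Y))\le p+1$.

\medskip\noindent\emph{The touching set.} We argue as in \cite[\S3]{ZZ}. Locally, the touching set is the union of the contact sets of consecutive sheets $v_j\le v_{j+1}$. A zero of $v_{j+1}-v_j$ of finite order is a regular zero of one of its partial derivatives, so such zeros form a thin set.

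At a zero of infinite order, the mean curvatures of the two graphs with respect to the upward normal agree to infinite order. One of them is $h$ and the other is $-h$. So the restriction of $h$ to either sheet, and the mean curvature of that sheet, vanish to infinite order. Suppose that the point lies in $U$. In case (b) it belongs to the thin set $\{h=0\}\cap U$. In case (a) it is one of the countably many critical points of $h|_U$. Indeed, if $dh\neq0$ there, then $\{h=0\}$ would have contact of infinite order with the sheet, and its mean curvature would vanish to infinite order. Hence the touching set meets $U$ in a thin set.

\medskip\noindent\emph{Multiplicity.} The hypersurface $Y$ is itself admissible. By Lemma \ref{tether}, each component of its domain meets $U$, and therefore passes through $\cR(Y)$. So $Y$ has multiplicity one.

Consider the set of points of the domain which share both their image and their normal with another point. It is closed because an immersion is locally injective, and it is open by the strong maximum principle for ordered graphs. It contains no whole component, so it is empty. Thus $Y$ has density at most $2$.

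We set $Y_p=Y$. The image of $Y_p$ has measure at least $A(Y_p)/2$, which tends to infinity with $p$, so infinitely many of these images are distinct. \qed

\section{Proof of Theorem \ref{main} and Corollary \ref{closed}}\label{consequences}

\begin{proof}[Proof of Theorem \ref{main}]
On each component of $\Sigma$, let $\varphi>0$ be a first eigenfunction of the Jacobi operator, with eigenvalue $\lambda>0$, and let $\nu$ be the inward normal. The leaves $\{\exp_x(t\varphi(x)\nu(x)):x\in\Sigma\}$ have mean curvature $H_t=\lambda\varphi t+O(t^2)$. They form a contracting collar which depends only on $(M,g)$. Since $h=O(t^2)$, Assumption \ref{A2} holds for small $t_0$ with $U=M\setminus\Sigma$. The hypersurfaces given by Theorem \ref{general} lie in $U$, so they have optimal regularity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
Apply Theorem \ref{main} or Theorem \ref{general} to $M$. The resulting hypersurfaces lie in the interior of $M$, which is isometric to $M'\setminus\Sigma$.
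\end{proof}

\section{Appendix}\label{appendix}

\subsection{Compactness for an arbitrary limit function}

We recall the standard proof of Theorem \ref{compact}, following \cite{Sharp,Zhou,ZZ}, to confirm that it needs nothing from $f$ beyond smoothness. Say that $Y_i$ is \emph{stable} in an open set $V$ if the second variation of $\cA^{f_i}$ is nonnegative on ambient vector fields compactly supported in $V$. In that case the curvature estimate of \cite[\S2]{Zhou} bounds the second fundamental form of $Y_i$ in $V$ by $C/\operatorname{dist}(\cdot,\p V)$. The constant depends only on the ambient manifold, the area bound and $\|f_i\|_{C^3}$.

\begin{proof}[Proof of Theorem \ref{compact}]
No $Y_i$ is unstable in $k+1$ disjoint open sets. So, along a diagonal subsequence, all but at most $k$ points have a neighborhood in which the $Y_i$ are eventually stable. Near such a point, the curvature and area bounds show that $Y_i$ consists of boundedly many ordered graphs with uniform estimates. Their normals alternate because $Y_i=\p\Omega_i$. A further subsequence converges smoothly, sheet by sheet, to an $f$-hypersurface $Y$ of the required form in the complement of the exceptional points. By monotonicity the area in any ball of radius $r$ is uniformly $O(r^n)$, so $Y_i\to Y$ as varifolds.

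Let $y$ be an exceptional point in the closure of $Y$. There is $r_0>0$ such that in every annulus $B_{r_0}(y)\setminus\overline B_r(y)$ infinitely many $Y_i$ are stable. Otherwise we would find $k+1$ disjoint annuli in which all late $Y_i$ are unstable. Thus $Y$ is stable in the punctured ball, and near $y$ its second fundamental form is at most $C/\operatorname{dist}(\cdot,y)$.

Every sequence of blow-ups at $y$ therefore subconverges, smoothly away from the origin, to a stable minimal cone with multiplicity. The cone is embedded by the strong maximum principle, and since $n\le6$ it is a hyperplane \cite{Simons}. So in each small dyadic annulus $Y$ consists of $m$ ordered graphs of small gradient, where $m$ is the density at $y$. For $n=2$, the ordering is what excludes multivalued graphs. These graphs fit together into $m$ ends, each of density one at $y$. By the area bound and a cutoff, each end has bounded mean curvature as a varifold across $y$. Allard's theorem \cite[\S24]{Simon} and elliptic regularity extend it smoothly. The extended sheets are tangent at $y$, and they keep their order and their alternating normals.

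Finally, Allard's theorem shows that near any compact subset of $\cR(Y)$ the convergence is smooth and one-sheeted. A $(k+1)$-dimensional space of functions supported there, on which the second variation is negative definite, would give such a space of ambient vector fields for $Y_i$ with $i$ large. Hence $\Index(\cR(Y))\le k$.
\end{proof}

\end{document}
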